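\documentclass{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Ma}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Asu}[Thm]{Assumption}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dGH}{d_{\mathrm{GH}}}

\title[Sharp stability of the product of the standard spheres]{Sharp Stability of the Product of the Standard Spheres and Eigenvalues of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For manifolds with positive Ricci curvature and a $p$-form sufficiently close to parallel, we bound the Gromov--Hausdorff distance to $S^{n-p}\times S^p$ linearly by the deviation of two eigenvalues of the Laplacian. The result holds for $n\ge5$ and $2\le p\le n/2$. The rate and the number of eigenvalues are optimal. We also obtain the optimal rate in the sphere theorems of Colding, Petersen and Aubry.
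\end{abstract}
\maketitle

\section{Introduction}

This article gives a sharp form of Aino's eigenvalue pinching theorem for the product of two standard spheres (Main Theorem below). We first review the earlier results.

Write $\lambda_k(g)$ for the $k$-th positive eigenvalue of $-\Delta$ on functions. If $\Ric\ge(n-1)g$, then $\lambda_1\ge n$ and $\Vol M\le\Vol S^n$, and either equality characterizes the unit sphere. Colding, Petersen, Aubry and Honda proved the corresponding stability.

\begin{Thm}[\cite{Co1,Pe,Au,Ho1}]\label{sphere0}
Let $(M_i,g_i)$ be closed $n$-manifolds with $\Ric\ge(n-1)g_i$. If $\Vol M_i\to\Vol S^n$ or $\lambda_n(g_i)\to n$, then $\dGH(M_i,S^n)\to0$.
\end{Thm}

Aubry's proof gives a H\"older rate with a small exponent. Under pinching of $\lambda_{n+1}$ the exponent is $1/(384(n+1)^3)$.

Grosjean \cite{Gr} showed that $\lambda_1\ge n-p$ if $\Ric\ge(n-p-1)g$ and $M$ has a nonzero parallel $p$-form, $2\le p\le n/2$. Aino \cite{Ai1,Ai2} studied forms that are only almost parallel, as measured by
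\[
\lambda_1(\Delta_{C,p}):=\inf\big\{\|\nabla\omega\|_2^2/\|\omega\|_2^2:\ \omega\ne0\text{ is a $p$-form}\big\}.
\]
The model space and the first eigenvalue of its second factor are
\[
N_{n,p}:=S^{n-p}(1)\times S^p\Big(\sqrt{\tfrac{p-1}{n-p-1}}\Big),\qquad \nu_{n,p}:=\frac{p(n-p-1)}{p-1}.
\]

\begin{Thm}[{\cite[Theorem 4.2]{Ai2}}]\label{aino}
Let $n\ge5$, $2\le p<n/2$ and $\epsilon>0$. There is $\delta>0$ such that $\dGH(M,N_{n,p})\le\epsilon$ for every closed $n$-manifold with $\Ric\ge(n-p-1)g$ and $\lambda_{n+1}\le\nu_{n,p}+\delta$ that satisfies either
\begin{itemize}
\item $\lambda_1(\Delta_{C,p})\le\delta$ and $\lambda_{n-p+1}\le n-p+\delta$, or
\item $\lambda_1(\Delta_{C,n-p})\le\delta$ and $\lambda_{n-p}\le n-p+\delta$.
\end{itemize}
\end{Thm}

The first alternative is the main theorem of \cite{Ai2}. We prove the following.

\begin{Ma}
Let $n\ge5$ and $2\le p\le n/2$. There are $\delta_0(n)>0$ and $C(n)>0$ with the following property. If $(M,g)$ is a closed $n$-manifold with
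\[
\Ric\ge(n-p-1)g,\qquad \min\{\lambda_1(\Delta_{C,p}),\lambda_1(\Delta_{C,n-p})\}\le\delta_0,
\]
then
\[
\dGH(M,N_{n,p})\le C\,\delta(g),\qquad
\delta(g):=\max\big\{\lambda_{n-p}(g)-(n-p),\ \lambda_{n+1}(g)-\nu_{n,p}\big\}.
\]
In particular $\delta(g)\ge0$, with equality only if $M$ is isometric to $N_{n,p}$. If $\delta(g)\le\delta_0$, then $M$ is diffeomorphic to $S^{n-p}\times S^p$.
\end{Ma}

This improves Theorem \ref{aino} in four ways.
\begin{itemize}
\item The distance is bounded linearly. Theorem \ref{aino} gives no rate.
\item The form only has to meet a fixed threshold, and it does not enter the estimate.
\item The middle degree $p=n/2$ is included.
\item The index $n-p$ suffices for forms of either degree.
\end{itemize}
Section \ref{opt} shows that the rate and the indices are optimal, that the hypothesis on forms cannot be dropped, and that the statement is false for $n=4$. The constants come from compactness arguments and are not explicit.

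The method also gives the optimal rate in Theorem \ref{sphere0}, and a volume comparison near Einstein metrics. An Einstein manifold is \emph{infinitesimally rigid} if its linearized Einstein equation has no nonzero trace-free, divergence-free solution.

\begin{Thm}\label{sphere}
For $n\ge2$, every closed $n$-manifold with $\Ric\ge(n-1)g$ satisfies
\[
\dGH(M,S^n)\le C(n)\min\{\lambda_n(g)-n,\ \Vol S^n-\Vol M\}.
\]
\end{Thm}

\begin{Thm}\label{volume}
Let $N$ be a closed, orientable, infinitesimally rigid Einstein $n$-manifold with Einstein constant $\Lambda>0$. There are $\eta,C>0$ such that every closed $n$-manifold with $\Ric\ge\Lambda g$ and $\dGH(M,N)\le\eta$ satisfies
\[
\dGH(M,N)\le C(\Vol N-\Vol M).
\]
\end{Thm}

Section \ref{lin} bounds the distortion of a map into an Einstein manifold linearly by integral quantities. It uses a weak Bianchi identity in the way that stationarity is used in monotonicity formulas for minimal surfaces. In Section \ref{limit} this bound allows us to linearize along a Gromov--Hausdorff convergent sequence.

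Section \ref{mid} proves convergence to $N_{n,p}$ in the middle degree, starting from a version of Grosjean's integral formula. Producing new eigenfunctions by determinants goes back to Aubry \cite{Au} and was used by Aino \cite{Ai1}. The closest precedent for Lemmas \ref{bracket} and \ref{centre} is the work of H.~Wang \cite{Wa}, who used a Poisson bracket of eigenfunctions and regularized projections to prove a K\"ahler pinching theorem conjectured in \cite{CWZ}.

\section{Preliminaries}

\subsection{Basic notation}
Manifolds are closed and connected, and $\Delta=\tr\nabla^2$ on functions and tensors. Integrals use the Riemannian measure, while $\fint$ and $\|\cdot\|_q$ use the normalized measure. An \emph{$\eta$-approximation} is a map with $\eta$-dense image that changes distances by at most $\eta$. For a tensor $K$ put $|K|_l:=\sum_{a\le l}|\nabla^aK|$. We identify tensors by the metric and write $\odot$ for the symmetrized product.

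\subsection{Ricci curvature and convergence}\label{facts}
We use the following facts about $n$-manifolds with $\Ric\ge\Lambda g$, $\Lambda>0$.

(A) The diameter is bounded, the measure is doubling, and the $L^1$ Poincar\'e inequality holds on balls \cite{Bu}. For $w\ge0$ and $A_1,A_2\subset B_r(x)$ we have the segment inequality \cite[Theorem 2.11]{CC0}
\[
\int_{A_1\times A_2}\Big(\int_{\gamma_{yz}}w\Big)\,dy\,dz\le Cr(\Vol A_1+\Vol A_2)\int_{B_{2r}(x)}w,
\]
where $\gamma_{yz}$ is a minimal geodesic from $y$ to $z$.

(B) We have $\|\nabla e^{s\Delta}f\|_\infty\le s^{-1/2}\|f\|_\infty$. The number of eigenvalues below a given level is bounded, and so are the $C^1$ norms of the corresponding normalized eigenfunctions. If $\Vol M$ is bounded below, the heat kernel is at most $C(1+s^{-n/2})$. If also $n\ge3$, the Green kernel $G$ of $1-\Delta$ satisfies $C^{-1}d^{2-n}\le G\le Cd^{2-n}$ and $|\nabla G|\le Cd^{1-n}$. See \cite{LY}.

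(C) Suppose that $M_i$ converges to a smooth $n$-manifold $N$. Then $\Vol M_i\to\Vol N$ \cite{Co2}, and $M_i$ is diffeomorphic to $N$ for large $i$ \cite[Theorem A.1.12]{CC1}. The eigenvalues converge, and orthonormal eigenfunctions subconverge uniformly to an eigenbasis \cite{CC3}. If $f_i\to f$ uniformly with $|\nabla f_i|$ and $|\Delta f_i|$ bounded, then $\Delta f_i\to\Delta f$ weakly and $|\nabla f_i|^2\to|\nabla f|^2$ strongly in $L^2$ \cite[Theorem 1.3]{Ho2}.

(D) A non-collapsed limit has no tangent cone equal to a half-space \cite[Theorem 6.2]{CC1}.

\subsection{Maps into an Einstein manifold}
Let $(N,g_0)$ be an oriented $n$-manifold with $\Ric=\Lambda g_0$, $\Lambda>0$, and distance $d_0$. Embed $N$ isometrically in a Euclidean space, and let $\pi$ be the nearest point projection. For symmetric tensors $K$ and vector fields $Y$ on $N$ put
\[
(\mathring RK)v:=\sum_{a,b}K^{ab}R(v,e_a)e_b,\qquad \B Y:=\sym\nabla Y-\tfrac12(\Div Y)g_0 .
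\]
Thus $\mathring Rg_0=\Lambda g_0$, and infinitesimal rigidity concerns the equation $\Delta K+2\mathring RK=0$.

Let $M$ be an oriented $n$-manifold with $\Ric\ge\Lambda g$, and let $\Phi\colon M\to N$ be smooth and $L$-Lipschitz. Let $j$ be its signed Jacobian, and define
\begin{gather*}
h:=d\Phi\,d\Phi^*-g_0,\qquad \tau:=\tr\nabla d\Phi,\qquad q:=|h|^2+1_{\{j\le0\}},\\
\mu:=\sum_{a,b}\nabla d\Phi(e_a,e_b)^{\otimes2}+d\Phi(\Ric-\Lambda g)d\Phi^*\ \ge0 .
\end{gather*}
Since $j^2=\det(1+h)$, we have
\begin{equation}\label{jac}
|j-1-\tfrac12\tr h|\le Cq .
\end{equation}
Objects on $N$ are tacitly composed with $\Phi$. Through the embedding, we also regard $h$ and $\mu$ as matrix-valued functions and $\tau$ as a vector-valued function.

\begin{Lem}
With constants depending only on $N$ and $L$, the matrix $h$ satisfies
\begin{equation}\label{matrix}
\Delta h=2\mu+\Div b+c,\qquad |b|\le C(|h|+|\tau|),\quad |c|\le C(|h|+|\tau|+|\tau|^2).
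\end{equation}
For all smooth $K$ and $Y$ on $N$, with integrals over $M$,
\begin{align}
\int\langle K,\mu\rangle&=\int\langle\tfrac12\Delta K+\mathring RK,h\rangle+\int\langle\Div K,\tau\rangle\label{T1}\\
&\qquad+O\Big(\int|K|_2|h|^2+|K|_1|h||\tau|+|K||\tau|^2\Big),\notag\\
\int\langle\B Y,h\rangle+\int\langle Y,\tau\rangle&=O\Big(\int|\nabla Y|\,q\Big),\label{T2}\\
\int\langle\B Y,\mu\rangle&=O\Big(\int|Y|_2(|h|+|\tau|)+|Y|_3\,q+|Y|_1|\tau|^2\Big).\label{T3}
\end{align}
\end{Lem}

\begin{proof}
Put $\Phi_a=d\Phi(e_a)$. The Weitzenb\"ock formula for maps is
\[
(\Delta d\Phi)(e_a)=\nabla_a\tau+d\Phi(\Ric e_a)-\sum_bR(\Phi_a,\Phi_b)\Phi_b .
\]
The last sum equals $\Lambda\Phi_a+(\mathring Rh)\Phi_a$. Hence, for the pulled back connection,
\[
\tfrac12\Delta h+\mathring Rh=\mu+\Div(d\Phi\odot\tau)-\tau\otimes\tau+O(|h|^2).
\]
We also have $\Delta(K\circ\Phi)=\Delta K+h^{ab}\nabla_a\nabla_bK+\nabla_\tau K$. Pairing with $K$ and integrating by parts gives \eqref{T1}. Pairing pointwise with the symmetrized products of the differentials of the ambient coordinates gives \eqref{matrix}.

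The divergence theorem for $d\Phi^*Y$ and the degree formula give
\[
\int_M\big(\Div Y+\langle\nabla Y,h\rangle+\langle Y,\tau\rangle\big)=0,\qquad \int_Mj\Div Y=0 .
\]
Subtracting and using \eqref{jac}, we get \eqref{T2}. Finally $\Delta\B Y=\B\Delta Y+O(|Y|_1)$. So \eqref{T3} follows from \eqref{T1} for $K=\B Y$ and \eqref{T2} for $\Delta Y$.
\end{proof}

\section{A linear estimate for the distortion}\label{lin}

\begin{Asu}\label{A3}
Fix $N$ as above and $L\ge2$. Let $M$ be an orientable $n$-manifold with $\Ric\ge\Lambda g$. Let $\Phi\colon M\to N$ be a smooth $L$-Lipschitz $\eta$-approximation with
\[
\epsilon=\epsilon(\Phi):=\|h\|_1+\|\tau\|_{4n}\le\eta .
\]
\end{Asu}

This section is devoted to the following proposition.

\begin{Prop}\label{dist}
There are $\eta,C,\beta>0$, depending only on $N$ and $L$, such that under Assumption \ref{A3} the following holds for one orientation of $M$. The map $\Phi$ has degree one, is $(1+C\epsilon)$-Lipschitz, and satisfies
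\[
|d(x,y)-d_0(\Phi x,\Phi y)|\le C\epsilon,\qquad \int\tr\mu\le C\epsilon,\qquad \int q\le C\epsilon^{1+\beta}.
\]
\end{Prop}

The proof uses only the $L^{2n}$ norm of $\tau$. If $n\le3$, we may therefore replace $\Phi$ by its product with the identity of $S^2(\Lambda^{-1/2})$. So assume $n\ge4$. Rescale so that all diameters are less than $1$.

By (C), $\Vol M$ is close to $\Vol N$. Hence $\Vol B_r(x)$ is comparable to $r^n$ for $r\le1$. Orient $M$ so that $\{j\ge0\}$ has at least half of the volume. Put
\begin{gather*}
E(r):=\sup_x r^{-n}\int_{B_r(x)}|h|,\qquad
\Theta(r):=\sup_x r^{2-n}\int_{B_r(x)}\tr\mu,\\
I:=\|\tau\|_{2n}+\int_0^1E(r)\,dr .
\end{gather*}
By doubling, $E$ and $\Theta$ change by at most a bounded factor when $r$ changes by a bounded factor. Since $E(r)\le C\min\{1,\epsilon r^{-n}\}$, the number $I\le C\epsilon^{1/n}$ is small. If $I=0$, then $\Phi$ is a local isometry, and the volumes force it to be an isometry. So assume $I>0$, and put $\ell:=\log(1/I)$ and $\gamma:=n/(n-1)$.

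\subsection{Estimates at small scales}

\begin{Lem}\label{pot}
We have $h\le CIg_0$. For $0<r\le1$ we have $\Theta(r)\le C(E(r)+I)$ and
\[
\Big(r^{-n}\int_{B_r(x)}|h|^\gamma\Big)^{1/\gamma}\le CI+C\int_M(d(x,\cdot)+r)^{2-n}\tr\mu .
\]
\end{Lem}

\begin{proof}
The definition of $I$ and H\"older's inequality give
\[
\int d(x,\cdot)^{1-n}(|h|+|\tau|)+\int d(x,\cdot)^{2-n}|\tau|^2\le CI .
\]
So \eqref{matrix} and (B) yield
\[
h(x)=-2\int G(x,y)\mu(y)\,dy+O(I).
\]
As $\mu\ge0$, the first assertion follows. Moreover, $u(x):=\int G(x,y)\tr\mu(y)\,dy$ satisfies $u\le C(|h|+I)$ and $|h|\le C(u+I)$. The lower bound for $G$ gives $u\ge C^{-1}r^{2-n}\int_{B_r(x)}\tr\mu$ on $B_r(x)$. Averaging gives the second assertion. The third follows from the upper bound for $G$ and Minkowski's inequality, since $(n-2)\gamma<n$.
\end{proof}

In particular $\Phi$ is $(1+CI)$-Lipschitz and $\int\tr\mu\le CI$. For $A\ge1$ and $I^2\le s\le1$, consider the condition
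\begin{equation}\label{H}
\Theta(r)\le AI\qquad(s\le r\le1).
\end{equation}
In the next two lemmas $I$ is small in terms of $A$, and the constants $C$ do not depend on $A$. Put $\beta:=1/(2n)$.

\begin{Lem}\label{small}
Assume \eqref{H}. For $s\le r\le1$ and $x,y\in M$,
\[
E(r)\le CAI\log\frac2r,\qquad r^{-n}\int_{B_r(x)}q\le I^{1+\beta},\qquad d(x,y)\le2d_0(\Phi x,\Phi y)+s .
\]
\end{Lem}

\begin{proof}
Summing over dyadic annuli in Lemma \ref{pot} gives the first bound. Since $h$ is bounded, it also gives $r^{-n}\int_{B_r(x)}|h|^2\le C(AI\ell)^\gamma$.

Take a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/2,\infty)$. Where $0\le j\le1/2$, the norm $|h|$ is bounded below. Hence $|\nabla\chi(j)|\le C|h|(\tr\mu)^{1/2}$, and
\[
r^{1-n}\int_{B_r(x)}|\nabla\chi(j)|\le C(AI\ell)^{(1+\gamma)/2}\qquad(s\le r\le1).
\]
The function $\chi(j)$ vanishes on a third of the volume of $M$. Apply the Poincar\'e inequality on $M$ and on the $O(\ell)$ balls $B_{2^ar}(x)$. This shows that the mean of $\chi(j)$ on $B_r(x)$ is at most $C\ell(AI\ell)^{(1+\gamma)/2}$. Since $(1+\gamma)/2>1+\beta$, the second bound follows.

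For the third, put $r=d(x,y)$ and fix a small $r_1=r_1(N)$. The case $r\le s$ is trivial. The case $r\ge r_1$ holds because $\Phi$ is an $\eta$-approximation. Otherwise, the segment inequality gives a minimal geodesic $c$ from $B_{r/100}(x)$ to $B_{r/100}(y)$ with
\[
\int_c\big(|\nabla d\Phi|+|h|/r\big)\le C\big(\Theta(4r)^{1/2}+E(4r)\big)\le\tfrac1{100}.
\]
In the ambient space, the velocity of $\Phi\circ c$ has norm at least $0.99$ somewhere, and it varies by at most $0.01+Cr_1\le0.02$. So the endpoints of $\Phi\circ c$ are at least $0.9r$ apart. As $\Phi$ is $2$-Lipschitz, $d_0(\Phi x,\Phi y)\ge r/2$.
\end{proof}

Fix a small $r_0=r_0(N)$ and let $k\in\{n-1,n\}$. On a cube $\{|y_a|<3r_0\}$ in $N$ we use normal coordinates if $k=n$. If $k=n-1$, we use Fermi coordinates along a geodesic, which is the $y_n$-axis. Put
\[
\rho^2:=y_1^2+\dots+y_k^2,\qquad \rho_s^2:=\rho^2+s^2 .
\]
Then $g_0=\sum dy_a^2+O(\rho)$, with uniformly bounded derivatives. Let $\zeta\ge0$ be a fixed cutoff supported in the cube and equal to $1$ on $\{|y_a|\le2r_0\}$. Write $\mu^{nn}=\mu(dy_n,dy_n)$, and similarly for $h$. With the integral over the preimage of the cube, define
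\[
\mathcal R:=\int\Big(\rho_s^{3-k}\tr\mu+\rho_s^{1-k}(|h|+|\tau|)+\rho_s^{-k}q+\rho_s^{2-k}|\tau|^2\Big).
\]

\begin{Lem}\label{mono}
Assume \eqref{H}. Then $\mathcal R\le CI$ and
\[
\int_M\zeta\Big(s^2\rho_s^{-k}\tr\mu+(n-k)\rho_s^{2-k}\mu^{nn}\Big)\le CI .
\]
\end{Lem}

\begin{proof}
By Lemma \ref{small}, for $r\ge s$ the preimage of $\{\rho\le r\}$ is covered by $Cr^{k-n}$ balls of radius $r$. On such a ball, $\int|\tau|\le Cr^{n-1/2}I$ and $\int|\tau|^2\le Cr^{n-1}I^2$. Summing over dyadic $r\in[s,1]$, we get
\[
\mathcal R\le C\sum_r\big(r\Theta(r)+rE(r)+r^{1/2}I+I^{1+\beta}+rI^2\big).
\]
By Lemma \ref{pot}, the first two terms sum to at most $C\int_0^1E+CI$. Hence $\mathcal R\le CI+C\ell I^{1+\beta}\le CI$.

Take $Y=\zeta\rho_s^{2-k}\sum_{a\le k}y_a\partial_a$. Then $|Y|_l\le C\rho_s^{3-k-l}$ for $l\le3$. A Euclidean computation gives
\[
-\B Y=\zeta\rho_s^{2-k}\Big(\frac{k-2}{\rho_s^2}\big(\tfrac12s^2g_0+\rho^2d\rho^2\big)+(n-k)\,dy_n^2\Big)+O(\rho_s^{3-k}).
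\]
Since $\mu\ge0$ and $k\ge3$, \eqref{T3} bounds the integral in the statement by $C\mathcal R$.
\end{proof}

\begin{Lem}\label{boot}
Condition \eqref{H} holds for $s=I^2$ with $A=A(N,L)$, and $I\le C\epsilon$.
\end{Lem}

\begin{proof}
Assume \eqref{H}, and apply Lemma \ref{mono} with $k=n$ and center $\Phi(x)$. On $B_s(x)$ we have $\rho\le2s$. So $\Theta(s)\le C_1I$ with $C_1$ independent of $A$; for $s\ge r_0/2$ this follows already from $\int\tr\mu\le CI$. Now $\Theta(r)\le2^n\Theta(2r)$. With $A=2^nC_1$, we can therefore pass from $s$ to $s/2$ repeatedly, from $s=1$ down to $s=I^2$.

For $0<a<1$, split $\int_0^1E$ at $I^2$ and $a$. Lemma \ref{small} gives
\[
I\le\epsilon+CI^2+CI\int_0^a\log(2/r)\,dr+Ca^{-n}\epsilon .
\]
A fixed small $a$ gives $I\le C\epsilon$.
\end{proof}

\subsection{Comparison of the distances}

\begin{proof}[Proof of Proposition \ref{dist}]
The Lipschitz bound and the two integral bounds have been proved. By \eqref{jac}, $\int j=\Vol M+O(\epsilon)$. So $\Phi$ has degree one and is onto. It remains to show that
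\[
d(x,y)\le l+CI,\qquad l:=d_0(\Phi x,\Phi y).
\]
Subdividing a geodesic of $N$ into boundedly many pieces, we may assume $l\le r_0$.

Take $k=n-1$, $s=I$, and Fermi coordinates in which $\Phi x$ and $\Phi y$ are the points $y_n=0$ and $y_n=l$ of the axis. The tensor $K=\zeta\rho_s^{3-n}dy_n^2$ satisfies
\[
\Delta K=-(n-1)(n-3)\,w\,dy_n^2+O(\rho_s^{2-n}),\qquad w:=\zeta s^2\rho_s^{-n-1}.
\]
By \eqref{T1} and Lemma \ref{mono}, $|\int_Mwh^{nn}|\le CI$. The covering in the proof of that lemma gives $\int_Mw\le C$ and $\int_Mwq\le CI$. Since $h^{nn}\le CI$ everywhere, we conclude that
\begin{equation}\label{tube}
\int_Mw\,(|h^{nn}|+q+s)\le CI .
\end{equation}

Choose a smooth probability density $b(y_1,\dots,y_{n-1})\le Cs^{1-n}$ supported in $\{\rho\le s\}$. Choose a smooth function $a(y_n)$ that rises from $0$ to $1$ on $[-s,0]$, equals $1$ on $[0,l]$, and falls to $0$ on $[l,l+s]$, with $|a'|\le C/s$. Put
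\[
\alpha:=ab\,dy_1\wedge\dots\wedge dy_{n-1}.
\]
Then $d\alpha=\pm(\sigma_0-\sigma_1)$, where $\sigma_0$ and $\sigma_1$ are $n$-forms of integral one and size at most $Cs^{-n}$. They are supported within $Cs$ of $\Phi x$ and $\Phi y$, respectively.

By Lemma \ref{small}, the forms $\Phi^*\sigma_0$ and $\Phi^*\sigma_1$ are supported within $Cs$ of $x$ and $y$. They have integral one and bounded total mass. Stokes' theorem for $f=d(x,\cdot)$ therefore gives
\[
d(x,y)\le\Big|\int_Mf\,\Phi^*d\alpha\Big|+Cs\le\int_M|\Phi^*\alpha|+Cs .
\]
Expanding the determinant and using \eqref{jac}, we have
\[
|\Phi^*\alpha|=ab\sqrt{\det(g_0^{cc'}+h^{cc'})_{c,c'<n}}\le ab\big(j+\tfrac12|h^{nn}|+Cq+Cs\big).
\]
Finally $ab\le Cw$ and $\int_Mab\,j=\int_Nab\le l+Cs$. Now \eqref{tube} completes the proof.
\end{proof}

\section{Structure of the rescaled limit}\label{limit}

\begin{Asu}\label{A4}
The Einstein manifold $N$ is infinitesimally rigid. The $n$-manifolds $M_i$ satisfy $\Ric\ge\Lambda g_i$, converge to $N$, and are not isometric to $N$.
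\end{Asu}

We pass to subsequences freely. By (C), we may assume that each $M_i$ is orientable.

\subsection{Choice of the maps}

\begin{Prop}\label{blow}
Under Assumption \ref{A4} there are maps $\Phi_i\colon M_i\to N$ satisfying Assumption \ref{A3} such that $t_i:=\epsilon(\Phi_i)>0$ tends to $0$ and $\dGH(M_i,N)\le Ct_i$. Pushed forward to $N$, the tensors $h_i/t_i$, $\tau_i/t_i$ and $\mu_i/t_i$ converge weakly as measures to $\bar h$, $\bar\tau$ and $\bar\mu\ge0$. In the sense of distributions,
\begin{equation}\label{linear}
\bar\mu=\tfrac12\Delta\bar h+\mathring R\bar h-\sym\nabla\bar\tau,\qquad \bar\tau=\Div\bar h-\tfrac12\nabla\tr\bar h .
\end{equation}
Moreover, $\bar\mu\ne0$.
\end{Prop}

\begin{proof}
We first find maps with $\epsilon\to0$. Let $\iota$ be the embedding of $N$. Take smooth $w_i$ on $M_i$ converging uniformly to $(1-\Delta)\iota$, and put $F_i=(1-\Delta)^{-1}w_i$. By (B) and (C), the $F_i$ are uniformly Lipschitz, $F_i\to\iota$ and $\Delta F_i\to\Delta\iota$ uniformly, and $dF_i\,dF_i^*$ converges in every $L^r$, $r<\infty$. Since $\Delta\iota$ is normal to $N$, the chain rule gives $\epsilon(\pi\circ F_i)\to0$. These maps are $L$-Lipschitz $o(1)$-approximations for some $L=L(N)\ge2$.

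Fix $\eta$ as in Proposition \ref{dist}. The infimum of $\epsilon$ over all maps satisfying Assumption \ref{A3} is positive, because $M_i$ is not isometric to $N$. Choose $\Phi_i$ with $\epsilon(\Phi_i)$ at most twice this infimum. Proposition \ref{dist} gives the distance bound and the existence of the weak limits. It also shows that the error terms in \eqref{T1} and \eqref{T2} are $o(t_i)$, which proves \eqref{linear}. By \eqref{jac}, for bounded continuous $\phi$,
\begin{equation}\label{push}
\Big|\int_{M_i}\phi\circ\Phi_i-\int_N\phi\Big|\le Ct_i\|\phi\|_\infty .
\end{equation}
In particular $\bar\tau\in L^{4n}$.

Suppose that $\bar\mu=0$. We shall construct maps satisfying Assumption \ref{A3} with $\epsilon=o(t_i)$, contrary to the choice of $\Phi_i$.

\emph{Step 1: $\bar h$ comes from a vector field.} The operator $\Div\sym\nabla$ is elliptic and self-adjoint, and its kernel consists of the Killing fields. So there is a distributional vector field $X$ such that $K:=\bar h+2\sym\nabla X$ is divergence-free (the Berger--Ebin decomposition, cf.\ \cite{Be}).

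On an Einstein manifold, the pair $(2\sym\nabla X,\Delta X+\Lambda X)$ solves \eqref{linear} with $\bar\mu=0$. Hence so does $(K,\bar\tau+\Delta X+\Lambda X)$. The second equation gives $\bar\tau+\Delta X+\Lambda X=-\frac12\nabla\tr K$, and the trace of the first then gives $(\Delta+\Lambda)\tr K=0$. By Lichnerowicz's estimate, $\tr K=0$. Thus $\Delta K+2\mathring RK=0$, and $K=0$ by rigidity. Therefore
\[
\bar h=-2\sym\nabla X,\qquad \bar\tau=-(\Delta X+\Lambda X),\qquad X\in W^{2,4n}\subset C^1 .
\]

\emph{Step 2: removing the weak limits.} Take smooth $X_i\to X$ in $W^{2,4n}$, so slowly that $t_i\|X_i\|_{C^2}^{4n}\to0$. Put $\tilde\Phi_i=\exp(t_iX_i)\circ\Phi_i$. The chain rule gives
\begin{align*}
\tilde h_i&=h_i+2t_i\sym\nabla X_i+O(t_i|h_i|+t_i^2),\\
\tilde\tau_i&=\tau_i+t_i(\Delta X_i+\Lambda X_i)+O\big(t_i|\tau_i|+(1+\|X_i\|_{C^2})(t_i|h_i|+t_i^2)\big).
\end{align*}
Since $\|h_i\|_{4n}\le Ct_i^{1/(4n)}$, the errors are $o(t_i)$ in $L^1$ and $L^{4n}$, respectively. By \eqref{push}, $\epsilon(\tilde\Phi_i)\le Ct_i$, and both $\tilde h_i/t_i$ and $\tilde\tau_i/t_i$ converge weakly to $0$. The maps $\tilde\Phi_i$ are $(1+o(1))$-Lipschitz $o(1)$-approximations, so Proposition \ref{dist} applies to them.

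\emph{Step 3: strong convergence.} For fixed $s>0$, the heat kernels of the $M_i$ are uniformly bounded and Lipschitz. Weak convergence and the Arzel\`a--Ascoli theorem give
\[
\|e^{s\Delta}\tilde h_i\|_\infty+\|e^{s\Delta}\tilde\tau_i\|_\infty=o(t_i).
\]
By \eqref{matrix} and the dual of the gradient bound in (B), $\|\tilde h_i-e^{s\Delta}\tilde h_i\|_1\le C\sqrt s\,t_i$ for $s\le1$. Hence $\|\tilde h_i\|_1=o(t_i)$.

Put $V_i=(1-\Delta)^{-1}\tilde\tau_i=\int_0^\infty e^{-s}e^{s\Delta}\tilde\tau_i\,ds$. By (B), the $C^1$ norm of $e^{s\Delta}\tilde\tau_i$ is at most $C(1+s^{-5/8})t_i$, and it is $o(t_i)$ for each $s$. Dominated convergence gives $\|V_i\|_{C^1}=o(t_i)$.

Finally let $\Phi_i'=\pi(\tilde\Phi_i+V_i)$. We have
\[
\Delta(\tilde\Phi_i+V_i)=(\Delta\tilde\Phi_i-\tilde\tau_i)+V_i,
\]
and $\Delta\tilde\Phi_i-\tilde\tau_i$ is bounded and normal to $N$ at $\tilde\Phi_i$. The chain rule gives $|\tau_i'|+|h_i'-\tilde h_i|\le C\|V_i\|_{C^1}$. So $\Phi_i'$ satisfies Assumption \ref{A3} and $\epsilon(\Phi_i')=o(t_i)$, which is the desired contradiction.
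\end{proof}

\subsection{Variation of the volume and the eigenvalues}
We keep the notation of Proposition \ref{blow}.

\begin{Lem}\label{vol}
We have $\lim(\Vol N-\Vol M_i)/t_i=\frac1{2\Lambda}\int_N\tr\bar\mu>0$.
\end{Lem}

\begin{proof}
By \eqref{jac}, $\Vol N-\Vol M_i=\int(j_i-1)=\frac12\int\tr h_i+o(t_i)$. The integrated trace of \eqref{linear} is $\int\tr\bar\mu=\Lambda\int\tr\bar h$.
\end{proof}

\begin{Lem}\label{eig}
Suppose that $N$ is $S^a(r)$, or a product with $S^a(r)$ as a factor. Let $g_1$ be the metric of this factor and put $\lambda=a/r^2$. Suppose that
\[
\limsup_{i\to\infty}\frac{\lambda_k(g_i)-\lambda}{t_i}\le0
\]
for all but at most one of the indices $k$ with $\lambda_k(g_0)=\lambda$. Then $\langle g_1,\bar\mu\rangle=0$.
\end{Lem}

\begin{proof}
On the $\lambda$-eigenspace of $N$ define
\[
Q(f,u):=-\int_Nf\big(\langle\nabla^2u,\bar h\rangle+\langle\nabla u,\bar\tau\rangle\big).
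\]
Let $f_k$ be the uniform limit of the $k$-th normalized eigenfunctions $f_{k,i}$ of $M_i$, where $\lambda_k(g_0)=\lambda$. Multiply
\[
(\Delta+\lambda)(u\circ\Phi_i)=\langle\nabla^2u,h_i\rangle+\langle\nabla u,\tau_i\rangle
\]
by $f_{k,i}/t_i$ and integrate. We find that $a_k=\lim(\lambda_k(g_i)-\lambda)/t_i$ exists and that $Q(f_k,u)=a_k\int f_ku$. Thus $Q$ is diagonal in the basis $(f_k)$, and it is nonpositive on a hyperplane.

Consequently there are orthonormal vectors $e_1,\dots,e_a\in\R^{a+1}$ such that the functions $u_b(x)=\langle x,e_b\rangle/r$ on $S^a(r)$ satisfy $Q(u_b,u_b)\le0$. For such a function $u$ put
\[
K=\tfrac12\Big(\frac1{a-1}-u^2\Big)g_1 .
\]
We have $\nabla^2u=-r^{-2}ug_1$, $\Delta u^2=2r^{-2}(1-(a+1)u^2)$ and $\mathring Rg_1=(a-1)r^{-2}g_1$. Hence
\[
\tfrac12\Delta K+\mathring RK=-u\nabla^2u,\qquad \Div K=-u\nabla u .
\]
So \eqref{linear} gives $Q(u,u)=\int\langle K,\bar\mu\rangle$. Since $\sum_bu_b^2\le1$,
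\[
0\ge\sum_{b=1}^aQ(u_b,u_b)\ge\frac1{2(a-1)}\int_N\langle g_1,\bar\mu\rangle .\qedhere
\]
\end{proof}

The next fact is well known (cf.\ \cite[Chapter 12]{Be}).

\begin{Lem}\label{rigid}
The manifolds $S^n$ and $N_{n,p}$ are infinitesimally rigid.
\end{Lem}

\begin{proof}
On $N_{n,p}$ write a solution as $\phi_1g_1+\phi_2g_2+K_1+K_2+K_{12}$. Here $K_a$ is trace-free on the $a$-th factor and $K_{12}$ is mixed. The operator $\Delta+2\mathring R$ preserves this decomposition. On $K_a$, the operator $\mathring R$ is a negative multiple of the identity, so $K_a=0$. This also settles the case of $S^n$.

On $K_{12}$ we have $\mathring R=0$. So $K_{12}$ is parallel, and it vanishes by holonomy. Finally, the divergence and trace conditions force $\phi_1$ and $\phi_2$ to be constant, and $(\Delta+2\Lambda)\phi_a=0$ shows that they vanish.
\end{proof}

\section{Forms of the middle degree}\label{mid}

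\begin{Asu}\label{A5}
Let $p\ge3$ and $n=2p$. The oriented $n$-manifolds $M_i$ satisfy $\Ric\ge(p-1)g_i$, $\limsup\lambda_{n+1}(g_i)\le p$ and $\lambda_1(\Delta_{C,p})\to0$.
\end{Asu}

Our aim in this section is the following proposition. No lower volume bound is assumed.

\begin{Prop}\label{middle}
Under Assumption \ref{A5}, $M_i$ converges to $S^p(1)\times S^p(1)$.
\end{Prop}

We pass to subsequences freely, omit the index $i$, and write $u\approx v$ if $\|u-v\|_2\to0$. Choose $d\ge n+1$ with $\limsup\lambda_d\le p<\liminf\lambda_{d+1}$. Let $V$ be the span of the first $d$ nonconstant eigenfunctions. An orthonormal eigenbasis identifies $V$ with $\R^d$, so that an element $f\in V$ stands for a sequence of functions. These are bounded in $C^1$, and $\|\nabla^2f\|_2$ is bounded by Bochner's formula.

\subsection{Splitting of the Hessians}

\begin{Lem}\label{split}
We have $\lambda_1,\dots,\lambda_d\to p$. There are an open set $\Omega$ and a Lipschitz function $0\le\chi\le1$ supported in $\Omega$, with $\chi\approx1$ and $\nabla\chi\approx0$. On $\Omega$ there is an unordered pair of orthogonal oriented $p$-plane fields $T_1,T_2$, with projections $P_k$ and volume forms $v_k$, such that $\nabla v_k\approx0$. For $f\in V$, the functions $y_k(f):=-\frac1p\langle\nabla^2f,P_k\rangle$ satisfy
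\begin{equation}\label{hess}
(1-\chi)\nabla^2f\approx0,\qquad \nabla^2f\approx-y_1(f)P_1-y_2(f)P_2 .
\end{equation}
For vector fields $Y$ with $\|Y\|_\infty+\|\nabla Y\|_2$ bounded,
\begin{equation}\label{weak}
\fint\Big(\sum_ky_k(f)\langle P_k,\nabla Y\rangle+\langle\nabla f,Y\rangle\Big)\to0 .
\end{equation}
Here quantities defined on $\Omega$ are extended by zero.
\end{Lem}

\begin{proof}
Take $p$-forms $\omega'$ with $\|\omega'\|_2=1$ and $\nabla\omega'\approx0$. Apply the Poincar\'e inequality to the distances from $\omega'$ to the $\mathrm O(n)$-orbits in $\bigwedge^p\R^n$. This gives one orbit $\mathcal O$ of unit forms whose distance from $\omega'$ is $\approx0$. Let $\Omega$ be the set where this distance is less than a small fixed number, and let $\chi$ be a cutoff function of the distance. On $\Omega$, let $\omega$ be the point of $\mathcal O$ nearest to $\omega'$. Then $|\omega|=1$ and $\nabla\omega\approx0$.

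Let $f\in V$ be a normalized eigenfunction with eigenvalue $\lambda$, and put $H=\nabla^2f$. In an eigenframe of $H$ write $\omega=\sum_{|J|=p}\omega_Je^J$, and let $H_J$ be the sum of the eigenvalues of $H$ indexed by $J$. Then
\[
d(\iota_{\nabla f}\chi\omega)\approx\chi\sum_JH_J\omega_Je^J,\qquad
-d^*(df\wedge\chi\omega)\approx\chi\sum_JH_{J^c}\omega_Je^J .
\]
Exact and coexact forms are orthogonal, so $\fint\chi^2\sum_J\omega_J^2H_JH_{J^c}\to0$. The expression
\[
\mathcal V(H):=\sum_J\omega_J^2\Big(|H|^2-\frac{H_J^2+H_{J^c}^2}p\Big)
=|H|^2-\frac{(\tr H)^2}p+\frac2p\sum_J\omega_J^2H_JH_{J^c}
\]
is a nonnegative quadratic form in $H$ that depends only on $\omega$. Put $\mathcal E=\Ric-(p-1)g$. Bochner's formula gives
\[
\fint\Big((1-\chi^2)|H|^2+\chi^2\mathcal V(H)+\mathcal E(\nabla f,\nabla f)\Big)=\frac{p-1}p\lambda(\lambda-p)+o(1).
\]
As $\lambda\ge p-1$, it follows that $\lambda\to p$ and that all three terms on the left tend to $0$. Since the orbit $\mathcal O$ is fixed, the distance from $H$ to $\ker\mathcal V$ is $\approx0$.

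Now $\|H\|_2^2\to p$, while $\|\tr H\|_2^2/n\to p/2$. So $\ker\mathcal V$ contains a non-scalar matrix. The eigenvalues of any such matrix are constant on $J$ and on $J^c$ whenever $\omega_J\ne0$. Hence it has two eigenspaces $T_1,T_2$ of dimension $p$, and $\omega=a_1v_1+a_2v_2$.

The form $\omega$ determines the pair $\{T_1,T_2\}$. This is clear if $a_1a_2=0$. Otherwise, since $p\ge3$, the set $T_1\cup T_2$ consists exactly of the vectors $w$ for which $\iota_w\omega$ is decomposable. It follows that $\ker\mathcal V\subset\operatorname{span}(P_1,P_2)$, which proves \eqref{hess}. We orient the planes by $\omega$, using also the orientation of $M$ if $a_1a_2=0$. By equivariance, $|\nabla v_k|\le C|\nabla\omega|$.

Finally, integration by parts gives
\[
\fint\langle\nabla^2f,\nabla Y\rangle=\fint\big(\langle\nabla f,Y\rangle-\mathcal E(\nabla f,Y)\big)+o(1).
\]
Bochner's formula for $Y$ gives $\fint\mathcal E(Y,Y)\le C\|\nabla Y\|_2^2$. So the term with $\mathcal E$ tends to $0$ by the Cauchy--Schwarz inequality, and \eqref{weak} follows.
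\end{proof}

The two planes may be interchanged along loops in $\Omega$. For this reason, we apply integration by parts, \eqref{weak} and the Poincar\'e inequality only to expressions that are symmetric in them, after multiplying by $\chi$. By Lemma \ref{split}, the factor $\chi$ changes the integrals by $o(1)$, and we do not display it.

\subsection{A bracket of eigenfunctions}
For $f_1,\dots,f_p\in V$ put $D_k:=v_k(\nabla f_1,\dots,\nabla f_p)$.

\begin{Lem}\label{bracket}
There is a $p$-linear map $[\,\cdot\,]\colon V^p\to V$ such that $\langle f_0,[f_1,\dots,f_p]\rangle$ is alternating in all $p+1$ entries, and $f=[f_1,\dots,f_p]$ satisfies
\[
y_k(f)\approx D_k,\qquad P_k\nabla f\approx\nabla D_k .
\]
\end{Lem}

\begin{proof}
Define $C_{a,k}\in T_k$ by letting $\langle C_{a,k},w\rangle$ be $D_k$ with $\nabla f_a$ replaced by $w$. By \eqref{hess} and the antisymmetry of $v_k$,
\begin{equation}\label{gradD}
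\nabla D_k\approx-\sum_ay_k(f_a)C_{a,k},\qquad \langle P_l,\nabla C_{a,k}\rangle\approx0\quad(l=1,2).
\end{equation}
Let $\phi_k$ be functions attached to the two planes and bounded in $L^\infty\cap W^{1,2}$. Apply \eqref{weak} to $f_a$ and $Y=\sum_k\phi_kC_{a,k}$, and sum over $a$. Since $\langle\nabla f_a,C_{a,k}\rangle=D_k$, we get
\begin{equation}\label{eqD}
\sum_k\fint\big(\langle\nabla D_k,\nabla\phi_k\rangle-pD_k\phi_k\big)\to0 .
\end{equation}
Put $D=D_1+D_2$. The choices $\phi_k=1$ and $\phi_k=D$ show that $\fint D\to0$ and $\fint(|\nabla D|^2-pD^2)\to0$. By the spectral gap above $\lambda_d$, there is $f\in V$ with $D\approx f$ and $\nabla D\approx\nabla f$. This defines the bracket, and \eqref{gradD} gives $\nabla D_k\approx P_k\nabla f$. The alternating property follows by integration by parts, because $d^*(v_1+v_2)\approx0$.

The three quantities
\[
\sum_k\fint y_k(f)^2,\qquad \sum_k\fint y_k(f)D_k,\qquad \sum_k\fint D_k^2
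\]
all tend to $\|f\|_2^2$. For the first, use $\|\nabla^2f\|_2^2\to p\|f\|_2^2$. For the second, integrate by parts using $\Div(P_k\nabla f)\approx-py_k(f)$. For the third, take $\phi_k=D_k$ in \eqref{eqD}. Hence $y_k(f)\approx D_k$.
\end{proof}

Let $V'$ be the span of the brackets and let $Z$ be its orthogonal complement. By the alternating property, every bracket with an entry in $Z$ vanishes. For such a bracket, Lemma \ref{bracket} gives $D_k\approx0$ and $\nabla D_k\approx0$.

\begin{Lem}\label{centre}
If $z_1,\dots,z_l\in Z$ are linearly independent, then $dz_1\wedge\dots\wedge dz_l\not\approx0$.
\end{Lem}

\begin{proof}
Put $F=(z_1,\dots,z_l)$ and fix $0<\epsilon\le1$. For each plane, omitting the index $k$, put
\[
X=dF\circ P_k,\quad y=y_k(F),\quad U=XX^*,\quad W=(U+\epsilon)^{-1},\quad \Pi=UW .
\]
By \eqref{hess}, $\nabla_wU\approx-y\otimes Xw-Xw\otimes y$. Apply \eqref{weak} to $z_a$ and $Y=\sum_kX^*We_a$, and sum over $a$. Using $WUW=W-\epsilon W^2$, we obtain
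\begin{equation}\label{logdet}
\sum_k\fint\Big((p-1-\tr\Pi)\langle y,Wy\rangle+\epsilon|Wy|^2\Big)=\sum_k\fint\tr\Pi+o(1)\le n+o(1).
\end{equation}

Let $s\ge0$ be the smallest singular value of $X$ on the $p$-dimensional space $T_k$. Then $\tr\Pi\le p-1+s^2/\epsilon$. For an orthonormal basis $(w_a)$ of $T_k$, the relations $\nabla D_k\approx0$ and \eqref{gradD} say that the product $Xw_1\wedge\dots\wedge Xw_p$, with any one factor replaced by $y$, is $\approx0$. In a singular value basis, the squared norms of these $p$ products add up to at least $s^{2p-2}|y|^2$. Hence $s^{p-1}y\approx0$, and so $sy\approx0$ by H\"older's inequality. Now \eqref{logdet} gives $\limsup\sum_k\fint\epsilon|Wy|^2\le n$.

We have $\nabla\Pi=\epsilon W(\nabla U)W$ and $\epsilon|WX|^2=\tr\Pi(1-\Pi)$. Therefore
\[
\limsup_{i\to\infty}\|\nabla(\Pi_1+\Pi_2)\|_1\le C\limsup_{i\to\infty}\Big(\sum_k\fint\tr\Pi(1-\Pi)\Big)^{1/2}.
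\]
Take a subsequence along which the distributions of the eigenvalues of the $U_k$ converge. Since $\epsilon t/(\epsilon+t)^2\to0$ boundedly for each $t\ge0$, the right-hand side tends to $0$ as $\epsilon\to0$. So for small fixed $\epsilon$ and large $i$, the matrix $\Pi_1+\Pi_2$ is as close in $L^1$ to its mean as we wish.

Let $\Gamma=U_1+U_2$ be the Gram matrix of the $dz_a$. Then
\[
C^{-1}\Gamma\le\Pi_1+\Pi_2\le\epsilon^{-1}\Gamma .
\]
By the first inequality, the mean of $\Pi_1+\Pi_2$ is positive definite, uniformly in $i$ and $\epsilon$. If $\det\Gamma\approx0$, the second inequality shows that the smallest eigenvalue of $\Pi_1+\Pi_2$ is $\approx0$. This is a contradiction.
\end{proof}

\subsection{Convergence to the product}

\begin{proof}[Proof of Proposition \ref{middle}]
Apply Lemma \ref{bracket} to a basis of $V'$ consisting of brackets. We obtain bounded functions $u_k(f)$, linear in $f\in V'$, with
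\[
u_k(f)\approx y_k(f),\qquad \nabla u_k(f)\approx P_k\nabla f,\qquad u_1(f)+u_2(f)\approx f .
\]
Put $\sigma_k(f)=(u_k(f),P_k\nabla f)\in\R\oplus T_k$. By \eqref{hess}, $\nabla|\sigma_k(f)|^2\approx0$. By the Poincar\'e inequality, the unordered pair of quadratic forms $\{|\sigma_1|^2,|\sigma_2|^2\}$ converges in measure to a constant pair $\{G_1,G_2\}$. The form $G_1+G_2$ is positive definite on $V'$. Label the planes measurably so that $|\sigma_k|^2\approx G_k$.

By Lemma \ref{bracket} and \eqref{gradD}, $\sigma_k([f_1,\dots,f_p])$ is $\approx$ the cross product of $\sigma_k(f_1),\dots,\sigma_k(f_p)$ in the oriented space $\R\oplus T_k$. Choose points where these finitely many relations hold up to $o(1)$, and pass to the limit in oriented frames. We get linear maps $\bar\sigma_k\colon V'\to\R^{p+1}$ with $|\bar\sigma_k|^2=G_k$ that take brackets to cross products. The space $V'$ is spanned by brackets of its own elements. So the image of $\bar\sigma_k$ is spanned by cross products of its elements, and it is either $0$ or $\R^{p+1}$.

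If $G_k\ne0$, then $f\mapsto P_k\nabla f$ maps $V'$ uniformly onto $T_k$ outside a set of measure $o(1)$. For $z\in Z$ we have $v_k(\nabla z,\nabla f_2,\dots,\nabla f_p)\approx0$ for all $f_a\in V'$. Hence $P_k\nabla z\approx0$ in this case. There are three possibilities.
\begin{itemize}
\item Both forms vanish. Then $Z=V$ has dimension greater than $n$, contrary to Lemma \ref{centre}.
\item Exactly one is nonzero, say $G_1$. Then $\dim V'=p+1$ and $\dim Z\ge p$. For $z_1,\dots,z_p\in Z$ we have $P_1\nabla z_a\approx0$ and $D_2\approx0$. So $dz_1\wedge\dots\wedge dz_p\approx0$, again contrary to Lemma \ref{centre}.
\item Both are nonzero. Then $\nabla z\approx0$ for all $z\in Z$, so $Z=0$.
\end{itemize}
Thus $(\bar\sigma_1,\bar\sigma_2)$ embeds $V$ in $\R^{p+1}\oplus\R^{p+1}$ with codimension at most one. The image meets each summand in dimension at least $p$ and is closed under cross products. So it contains both summands.

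Let the components of $F_1\colon M\to\R^{p+1}$ be a $G_1$-orthonormal basis of $\ker G_2$, and define $F_2$ in the same way. Then $(F_k,dF_k)$ is $\approx$ an isometry $\R\oplus T_k\to\R^{p+1}$, while $dF_k\approx0$ on the other plane. Also $\nabla^2F_k\approx-F_k\otimes P_k$. By the Lipschitz bound and doubling, $|F_k|\to1$ uniformly. Hence
\[
\Phi=\big(F_1/|F_1|,\,F_2/|F_2|\big)\colon M\to N:=S^p(1)\times S^p(1)
\]
is uniformly Lipschitz, with $h\approx0$ and $\nabla d\Phi\approx0$. By the Poincar\'e inequality, $j\approx1$ for one of the orientations.

Let $\Phi_\infty\colon M_\infty\to N$ be a Gromov--Hausdorff limit of these maps. By the segment inequality, any two points of $M_\infty$ are joined by a limit of minimal geodesics along which the integral of $|h|+|\nabla d\Phi|$ tends to $0$. The image of this limit is a unit speed geodesic of $N$. So $\Phi_\infty$ preserves all distances less than the injectivity radius of $N$.

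Let $x_i\to x\in M_\infty$ and $0<r<1$. For large $i$, the set $\Phi(\partial B_r(x_i))$ avoids $B_{r/2}(\Phi_\infty x)$. The degree of $\Phi|_{B_r(x_i)}$ over this ball equals $\int_{B_r(x_i)}j\,\phi\circ\Phi$, for any probability density $\phi$ supported in the ball. Taking $\phi$ positive at the center and using $j\approx1$, we see that the degree is positive. Hence $\Phi_\infty$ is open. It is therefore a local isometry and a covering map. Since $N$ is simply connected, $\Phi_\infty$ is an isometry.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The estimates}
Put $N=N_{n,p}$ and $\nu=\nu_{n,p}$. Since $\nu\le2(n-p-1)$, the nonconstant eigenfunctions of $N$ with eigenvalue at most $\nu$ are spanned by the $n+2$ coordinate functions. Thus
\[
\lambda_1=\dots=\lambda_{n-p+1}=n-p,\qquad \lambda_{n-p+2}=\dots=\lambda_{n+2}=\nu<\lambda_{n+3}.
\]

\begin{Prop}\label{qual}
Let $n\ge5$ and $2\le p\le n/2$. Suppose that the $n$-manifolds $M_i$ satisfy $\Ric\ge(n-p-1)g_i$, $\limsup\delta(g_i)\le0$ and $\min\{\lambda_1(\Delta_{C,p}),\lambda_1(\Delta_{C,n-p})\}\to0$. Then $M_i\to N$.
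\end{Prop}

\begin{proof}
If the $M_i$ are orientable, the Hodge star identifies the two connection Laplacians. The claim then follows from Theorem \ref{aino} for $p<n/2$, and from Proposition \ref{middle} for $p=n/2$.

Suppose that infinitely many $M_i$ are not orientable. Their orientation covers satisfy the same hypotheses, so they converge to $N$. The deck transformations subconverge to an isometry $\theta$ with $\theta^2=\mathrm{id}$, and $M_i\to N/\theta$. Since $\Vol M_i\to\frac12\Vol N$, fact (C) shows that $\theta\ne\mathrm{id}$.

The first $n+1$ eigenfunctions of $M_i$ converge to $n+1$ independent $\theta$-invariant linear functions on $N\subset\R^{n+2}$. So $\theta$ is a reflection in one of the factors. Then $N/\theta$ has a boundary, contrary to (D).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If the estimate fails, there are $n$-manifolds $M_i$ with $\Ric\ge(n-p-1)g_i$ such that
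\[
\min\{\lambda_1(\Delta_{C,p}),\lambda_1(\Delta_{C,n-p})\}\to0,\qquad \dGH(M_i,N)>i\,\delta(g_i).
\]
They are not isometric to $N$. Their diameters are bounded, so $\limsup\delta(g_i)\le0$ and $M_i\to N$ by Proposition \ref{qual}. By Lemma \ref{rigid}, Assumption \ref{A4} holds.

Proposition \ref{blow} gives $\dGH(M_i,N)\le Ct_i$, and hence $\limsup\delta(g_i)/t_i\le0$. For each of the eigenvalues $n-p$ and $\nu$ of $N$, the number $\delta(g_i)$ controls all the corresponding indices but one. This remains true when $p=n/2$ and the two eigenvalues coincide. So Lemma \ref{eig} applies to both factors, and $\tr\bar\mu=0$. This contradicts $\bar\mu\ge0$ and $\bar\mu\ne0$.

The assertion on diffeomorphisms follows from (C), after decreasing $\delta_0$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{sphere} and \ref{volume}]
If Theorem \ref{volume} fails, there is a sequence satisfying Assumption \ref{A4} with $\dGH(M_i,N)>i(\Vol N-\Vol M_i)$. This contradicts Proposition \ref{blow} and Lemma \ref{vol}. With Theorem \ref{sphere0} and Lemma \ref{rigid}, we get the volume estimate in Theorem \ref{sphere}.

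Suppose that $\dGH(M_i,S^n)>i(\lambda_n(g_i)-n)$. Then $M_i\to S^n$ by Theorem \ref{sphere0}, and $(\lambda_n(g_i)-n)/t_i\to0$. Lemma \ref{eig} gives $\bar\mu=0$, a contradiction.
\end{proof}

\subsection{Optimality}\label{opt}

\emph{The rate.} Multiply the metric of the model by $1-t$. The Ricci bound and the parallel forms persist. The eigenvalues and the volume change by $O(t)$, while the diameter changes by at least a positive multiple of $t$. So the linear rate is optimal in the Main Theorem and in Theorems \ref{sphere} and \ref{volume}.

\emph{The indices.} Fix $0<\alpha<1$ and a smooth nonincreasing $\zeta$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put
\[
\Psi_\epsilon(s)=\int_0^s\big(\alpha+(1-\alpha)\zeta(\epsilon\log t)\big)\,dt,
\]
and consider the smooth metrics
\[
dr^2+\Psi_\epsilon(\sin r)^2d\theta^2+\cos^2r\,g_{S^{a-2}}\qquad(0\le r\le\pi/2)
\]
on $S^a$. The function $\Psi_\epsilon$ is concave and $s\Psi_\epsilon'/\Psi_\epsilon\ge1-C\epsilon$. So the sectional curvatures are at least $1-C\epsilon$, and a rescaling tending to $1$ gives $\Ric\ge a-1$.

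As $\epsilon\to0$, the volume tends to $\alpha\Vol S^a$. The min-max principle, applied to the constants and the coordinate functions of $S^a$, gives
\[
\limsup\lambda_{a-1}\le a,\qquad \limsup\lambda_{a+1}\le a/\alpha^2 .
\]
Replace one factor of $N_{n,p}$ by these spheres, suitably scaled. The products have parallel forms of degrees $p$ and $n-p$, and by (C) they stay away from $N_{n,p}$.

Replacing the second factor gives $\lambda_{n-p+1}\le n-p$ and $\limsup\lambda_n\le\nu$. So the index $n+1$ cannot be lowered. If $p<n/2$, replace the first factor and take $(n-p)/\alpha^2<\nu$. Then $\limsup\lambda_{n-p-1}\le n-p$ and $\limsup\lambda_{n+2}\le\nu$. So the index $n-p$ cannot be lowered. If $p=n/2$, the condition on $\lambda_{n-p}$ follows from the one on $\lambda_{n+1}$.

\emph{The form and the dimension.} The round $S^n$ with $\Ric=(n-p-1)g$ has $\lambda_{n+1}<n-p$. So the hypothesis on forms cannot be omitted. Finally, $\mathbb{CP}^2$ with $\Ric=g$ has a parallel $2$-form and $\lambda_1=\dots=\lambda_8=2$. So the Main Theorem is false for $n=4$, $p=2$. We do not address whether $\mathbb{CP}^2$ is the only additional model in that case.

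\begin{thebibliography}{CWZ}
\bibitem[Ai1]{Ai1} M.~Aino, Lichnerowicz--Obata estimate, almost parallel $p$-form and almost product manifolds, arXiv:1904.06533.
\bibitem[Ai2]{Ai2} M.~Aino, Convergence to the product of the standard spheres and eigenvalues of the Laplacian, \emph{SIGMA} 17 (2021), 017, arXiv:2007.07491.
\bibitem[Au]{Au} E.~Aubry, Pincement sur le spectre et le volume en courbure de Ricci positive, \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 387--405.
\bibitem[Be]{Be} A.~L.~Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem[Bu]{Bu} P.~Buser, A note on the isoperimetric constant, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 213--230.
\bibitem[CC0]{CC0} J.~Cheeger and T.~H.~Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, \emph{Ann. of Math.} 144 (1996), 189--237.
\bibitem[CC1]{CC1} J.~Cheeger and T.~H.~Colding, On the structure of spaces with Ricci curvature bounded below. I, \emph{J. Differential Geom.} 46 (1997), 406--480.
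\bibitem[CC3]{CC3} J.~Cheeger and T.~H.~Colding, On the structure of spaces with Ricci curvature bounded below. III, \emph{J. Differential Geom.} 54 (2000), 37--74.
\bibitem[CWZ]{CWZ} J.~Chu, F.~Wang and K.~Zhang, The rigidity of eigenvalues on K\"ahler manifolds with positive Ricci lower bound, \emph{J. Reine Angew. Math.} 820 (2025), 213--233.
\bibitem[Co1]{Co1} T.~H.~Colding, Shape of manifolds with positive Ricci curvature, \emph{Invent. Math.} 124 (1996), 175--191.
\bibitem[Co2]{Co2} T.~H.~Colding, Ricci curvature and volume convergence, \emph{Ann. of Math.} 145 (1997), 477--501.
\bibitem[Gr]{Gr} J.-F.~Grosjean, A new Lichnerowicz--Obata estimate in the presence of a parallel $p$-form, \emph{Manuscripta Math.} 107 (2002), 503--520.
\bibitem[Ho1]{Ho1} S.~Honda, Ricci curvature and almost spherical multi-suspension, \emph{Tohoku Math. J.} 61 (2009), 499--522.
\bibitem[Ho2]{Ho2} S.~Honda, Ricci curvature and $L^p$-convergence, \emph{J. Reine Angew. Math.} 705 (2015), 85--154.
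\bibitem[LY]{LY} P.~Li and S.-T.~Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.
\bibitem[Pe]{Pe} P.~Petersen, On eigenvalue pinching in positive Ricci curvature, \emph{Invent. Math.} 138 (1999), 1--21.
\bibitem[Wa]{Wa} H.~Wang, Spectral almost rigidity on K\"ahler manifolds with positive Ricci lower bound, arXiv:2609.12525.
\end{thebibliography}

\end{document}
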